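\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[The sharp exponent for large orbits]{The sharp exponent for large orbits of nilpotent groups}
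\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D15; Secondary 20D45, 20D20, 20C20}
\keywords{Coprime action, large orbit, finite $p$-group, wreath product, Sylow intersection}

\begin{abstract}
Let $P\ne1$ be a finite $p$-group acting faithfully on a finite group $H$ of order prime to $p$. By a theorem of Isaacs from 1999, some $x\in H$ satisfies $|C_P(x)|\le(|P|/p)^{1/p}$. We determine the best possible exponent in such a bound. It is $7/18$ if $p=2$ and $1/(p+1)$ if $p$ is a Mersenne prime; for all other primes regular orbits are known to exist. The bound extends to nilpotent groups. For $p=2$ it is attained by exactly one irreducible linear group, a subgroup of $\GL_8(3)$ of order $2^{18}$. We also show that the same exponents give the sharp bound for the order of a smallest intersection of two Sylow $p$-subgroups in an arbitrary finite group. The proof uses two orbits on a block of coordinates as colours, following Keller and Riedl, and averages over colourings in order to treat all subgroups of an iterated wreath product at once.
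\end{abstract}

\maketitle

\section{Introduction}

A $p$-group $P\ne1$ that acts faithfully on a $p'$-group $H$ need not have a regular orbit, and it is a classical problem to decide how small a centraliser $C_P(x)$ can always be found. (All groups in this paper are finite.) For solvable $H$, Passman \cite{Pa} found $x\in H$ with $|C_P(x)|\le|P|^{1/2}$ if $p=2$ and with $|C_P(x)|\le|P|^{1/3}$ if $p$ is odd, and he announced the exponent $1/p$. Isaacs \cite{Is} proved that for arbitrary $H$ there is an $x$ with
\begin{equation}\label{eq:isaacs}
|C_P(x)|\le(|P|/p)^{1/p},
\end{equation}
and he extended this to nilpotent groups. Recently Xu and Yang \cite{XY} obtained the same bound for nilpotent subgroups of solvable completely reducible linear groups, and Keller \cite{Ke} found the sharp exponent $1/2$ for the action of $P$ on the conjugacy classes of a solvable group $H$. For the original problem, to our knowledge, the exponent $1/p$ has never been improved and the correct one has remained unknown. We determine it here.

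Only $p=2$ and the Mersenne primes are at issue, since for all other primes $P$ has a regular orbit (see \cite{Pa} and \cite[\S4]{MW}). We put
\[\alpha_2=\frac7{18},\qquad\alpha_p=\frac1{p+1}\quad\text{for odd primes }p,\]
and we write $|G|_p$ for the $p$-part of the order of $G$.

\begin{mainthm}\label{thmA}
Let $N$ be a nilpotent group acting faithfully and coprimely on a group $H$. Then there is an $x\in H$ such that
\[|C_N(x)|_p\le|N|_p^{\alpha_p}\qquad\text{for every prime }p.\]
In particular, $N$ has an orbit of size at least $|N|^{11/18}$. If $3$ does not divide $|H|$, then $\alpha_2$ may be replaced by $1/3$.
\end{mainthm}

As $\alpha_p<1/p$, Theorem~\ref{thmA} contains \eqref{eq:isaacs}. The next result shows that its exponents cannot be lowered.

\begin{mainthm}\label{thmB}
\begin{enumerate}[(a)]
\item There is an irreducible subgroup $T\le\GL_8(3)$ of order $2^{18}$ such that $|C_T(v)|\ge2^7$ for all $v\in\F_3^8$.
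\item Let $P\ne1$ be a $2$-group, $q$ an odd prime and $V$ a faithful irreducible $\F_qP$-module. If $|C_P(v)|\ge|P|^{7/18}$ for all $v\in V$, then $q=3$, $\dim V=8$, and $P$ is conjugate to $T$ in $\GL_8(3)$.
\item If $p=2$ or $p$ is a Mersenne prime, then there are arbitrarily large $p$-groups $P$ with a faithful module $V$ of order prime to $p$ such that $|C_P(v)|\ge|P|^{\alpha_p}$ for all $v\in V$.
\end{enumerate}
\end{mainthm}

The group $T$ is not a Sylow subgroup of $\GL_8(3)$. The largest orbit sizes of the Sylow $2$-subgroups of $\GL_{2^m}(3)$ were computed by Keller and Riedl \cite[Theorem~B]{KR}, and the greatest exponent that these groups force is $5/13$, in dimension $16$. This is slightly less than $7/18$.

If $P$ acts on a $p'$-group $H$, then $C_P(x)=P\cap P^x$ in the semidirect product. So the problem is a special case of a question about Sylow intersections, and the answer to the general question turns out to be the same.

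\begin{mainthm}\label{thmC}
Let $G$ be a group and $P$ a Sylow $p$-subgroup of $G$. Then there is a $g\in G$ such that
\[|P\cap P^g:O_p(G)|\le|P:O_p(G)|^{\alpha_p}.\]
The exponent is best possible if $p=2$ or $p$ is a Mersenne prime.
\end{mainthm}

For comparison, Zenkov \cite{Ze} proved that $O_p(G)$ is the intersection of three Sylow $p$-subgroups, which gives the exponent $1/2$. For $p$-solvable groups \eqref{eq:isaacs} gives $1/p$.

\begin{maincor}\label{corD}
Let $G$ and $P$ be as in Theorem~\ref{thmC}.
\begin{enumerate}[(a)]
\item $G$ has at least $|P:O_p(G)|^{1-\alpha_p}$ Sylow $p$-subgroups.
\item If $G$ is solvable and $b(G)$ is its largest irreducible character degree, then $|P:O_p(G)|$ is at most $b(G)^{18/11}$ for $p=2$, and at most $b(G)^{(p+1)/p}$ for odd $p$.
\end{enumerate}
\end{maincor}

For solvable groups, part (b) sharpens the bound $(b(G)^p/p)^{1/(p-1)}$ of Lewis \cite{Le}.

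\medskip
\noindent\textit{Methods.} Our starting point is an idea from \cite{KR}. There the coordinates are cut into blocks, whose length is chosen so that the Sylow $2$-subgroup of a block has two largest orbits: the vectors without a zero coordinate, and those with exactly one. These two orbits serve as colours, and above the blocks only a permutation problem remains. In \cite{KR} this is used, together with determinant conditions and fibre products, to construct particular subgroups. We use the same two orbits, on blocks of eight coordinates over $\F_9$, to prove a bound for all subgroups. The group $T$ is a fibre product of the kind introduced in \cite[Section~5]{KR}.

The new ingredient is that we never choose a vector. We choose a pair of probability distributions, independently of the subgroup, and bound the average of the logarithm of the centraliser order (Definition~\ref{def:balanced}). Such a bound passes from a group to its wreath product with $C_p$ without loss (Proposition~\ref{prop:wreath}). Inside a block it follows from a short system of linear inequalities (Proposition~\ref{prop:table}). The reduction to modules and Lemma~\ref{lem:layers} follow \cite{Is}. The use of two different orbits to destroy a cyclic symmetry is standard; see for instance \cite{Ke}. No computer calculations enter our arguments. Only Theorem~\ref{thmC} and Corollary~\ref{corD}(a) depend on the classification of finite simple groups, through \cite{BH,MZ,Ze}.

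\medskip
\noindent\textit{Organisation.} After the preliminaries in Section~\ref{sec:prelim}, we introduce balanced pairs in Section~\ref{sec:balanced} and construct the pair needed in characteristic $3$ in Section~\ref{sec:tower}. Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} contain the proofs of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}. We close with some questions in Section~\ref{sec:open}.

\section{Notation and preliminaries}\label{sec:prelim}

Actions are written on the right, and $C_M(x)$ is the stabiliser in $M$ of a point $x$. When a prime $p$ is fixed, $\log$ is taken to the base $p$, and $W_k$ denotes the $k$-fold wreath power of $C_p$. This is a Sylow $p$-subgroup of $\Sym(p^k)$. If $L$ acts on $X$, then $L\wr W_k$ acts on $X^{p^k}$, and $L\wr W_{k+1}=(L\wr W_k)\wr C_p$.

If a $p$-group $M$ acts on a finite set $X$ and $\mu$ is a probability distribution on $X$, we put
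\[f_\mu(M)=\sum_{x\in X}\mu(x)\log|C_M(x)|.\]

\subsection{Layers}

\begin{lemma}[cf.\ {\cite[Lemma~2.1]{Is}}]\label{lem:layers}
Let a group $M$ act on each of the sets $X_1,\dots,X_r$. Let $M=K_0\ge K_1\ge\dots\ge K_r=1$, where $K_i$ is normal in $K_{i-1}$ and acts trivially on $X_i$, and put $M_i=K_{i-1}/K_i$. Then for all $x_i\in X_i$ the order of $C_M(x_1,\dots,x_r)$ divides $\prod_i|C_{M_i}(x_i)|$.
\end{lemma}

\begin{proof}
If $C=C_M(x_1,\dots,x_r)$, then $(C\cap K_{i-1})/(C\cap K_i)$ embeds into $C_{M_i}(x_i)$.
\end{proof}

Suppose that $L$ acts on $X$ and that $M\le L^r$. We then take $K_i$ to be the group of elements of $M$ whose first $i$ components are trivial, and we identify $M_i$ with the projection of $K_{i-1}$ to the $i$-th factor. The subgroups $M_1,\dots,M_r$ of $L$ are the \emph{layers} of $M$. Note that $|M|=\prod_i|M_i|$, and that every layer contains $L_0$ if $M$ contains $L_0^r$ for a subgroup $L_0\le L$.

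\subsection{Primitive constituents}

Let $P$ be a $p$-group and $V$ a faithful irreducible $\F_qP$-module, where $q\ne p$ is a prime. Choose a decomposition of $V$ into a direct sum of subspaces permuted transitively by $P$, with summands as small as possible. Let $U$ be a summand, and let $L$ be the group induced on $U$ by its stabiliser. Then $U$ is a primitive faithful irreducible $L$-module, and we may identify $V$ with $U^{p^k}$ in such a way that $P\le L\wr W_k$. We call $(L,U)$ the \emph{primitive constituent} of $(P,V)$.

\begin{lemma}\label{lem:primitive}
One of the following holds.
\begin{enumerate}[(a)]
\item $L$ has a regular orbit on $U\setminus\{0\}$.
\item $p=2$, the group $L$ has at least two orbits on $U\setminus\{0\}$, and the uniform distribution $\mu$ on any one of them satisfies $f_\mu(M)\le\frac13\log|M|$ for all $M\le L$.
\item $p=2$, $q=3$, and $(L,U)\cong(\GaL_1(9),\F_9)$.
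\end{enumerate}
\end{lemma}

\begin{proof}
By primitivity, every abelian normal subgroup of $L$ is cyclic. So $L$ is cyclic, or generalised quaternion, or dihedral or semidihedral of order at least $16$ \cite[Theorem~5.4.10]{Go}. The stabiliser of a nonzero vector meets $Z(L)$ trivially. In the first two cases it is therefore trivial, and (a) holds.

In the other cases the stabiliser of a nonzero vector is trivial or generated by a noncentral involution. Assume that (a) fails, and let $\mu$ be uniform on an orbit of nonzero vectors. The generator of the stabiliser is then uniformly distributed over a class of noncentral involutions, and such a class has $|L|/4\ge4$ elements. Hence $f_\mu(M)\le\min\{1,i/4\}$, where $i$ is the number of noncentral involutions of $L$ lying in $M$. We have $i\le1$ if $|M|=2$. We have $i\le2$ if $|M|=4$, because every subgroup of order $4$ contains $Z(L)$. So $f_\mu(M)\le\frac13\log|M|$ for all $M$, and (b) holds unless $L$ is transitive on $U\setminus\{0\}$.

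Suppose that $L$ is transitive. The central involution acts as $-1$, and a noncentral involution $t$ is conjugate to $-t$. Thus $|U|=Q^2$ with $Q=|C_U(t)|$. Now $(Q-1)(Q+1)=|L|/2$ is a power of $2$, so $Q=3$ and $|L|=16$. Hence $L$ is a Sylow $2$-subgroup of $\GL_2(3)$, which is (c).
\end{proof}

\section{Balanced pairs}\label{sec:balanced}

In this section $L$ is a $p$-group acting on a finite set $X$, $L_0$ is a subgroup of $L$, and $\alpha\ge1/(p+1)$.

\begin{definition}\label{def:balanced}
A pair $(\mu,\nu)$ of probability distributions on $X$ is \emph{$\alpha$-balanced above $L_0$} if
\begin{enumerate}[(i)]
\item no $L$-orbit meets the supports of both $\mu$ and $\nu$; and
\item $p\,f_\mu(M)+f_\nu(M)\le(p+1)\,\alpha\log|M|$ whenever $L_0\le M\le L$.
\end{enumerate}
If $L_0=1$, we simply call the pair \emph{$\alpha$-balanced}.
\end{definition}

The left-hand side of (ii) is $p+1$ times an average of the numbers $\log|C_M(x)|$. So if such a pair exists, then for every $M$ as in (ii) there is an $x\in X$ with $|C_M(x)|\le|M|^\alpha$.

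\begin{lemma}\label{lem:regular}
If $L$ has a regular orbit and at least one other orbit on $X$, then there is a $1/(p+1)$-balanced pair on $X$.
\end{lemma}

\begin{proof}
Let $\mu$ be supported on the regular orbit and $\nu$ on another orbit. Then $f_\mu(M)=0$ and $f_\nu(M)\le\log|M|$.
\end{proof}

\begin{proposition}\label{prop:wreath}
Let $(\mu,\nu)$ be $\alpha$-balanced above $L_0$. Then there is a pair $(\mu',\nu')$ on $X^p$ which is $\alpha$-balanced above $L_0^p$ for the group $L\wr C_p$. If $\alpha>1/(p+1)$, then the inequality in (ii) is strict for those $M$ that are not contained in $L^p$.
\end{proposition}

\begin{proof}
For $1\le i\le p$ let $\mu_i$ be the product distribution on $X^p$ whose $i$-th factor is $\nu$ and whose other factors are $\mu$. Put
\[\mu'=\frac1p(\mu_1+\dots+\mu_p),\qquad\nu'=\mu\times\dots\times\mu.\]
Let $Y$ be the union of the $L$-orbits meeting the support of $\nu$. A point in the support of $\mu'$ has exactly one component in $Y$, and a point in the support of $\nu'$ has none. The number of such components is invariant under $L\wr C_p$, so (i) holds.

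Let $L_0^p\le M\le L\wr C_p$, and let $M_1,\dots,M_p$ be the layers of $M_0=M\cap L^p$. Each of the $p$ marginals of the measure $p\mu'+\nu'$ equals $\nu+(p-1)\mu+\mu=p\mu+\nu$. Hence Lemma~\ref{lem:layers} gives
\[p\,f_{\mu'}(M_0)+f_{\nu'}(M_0)\le\sum_{i=1}^p\bigl(p\,f_\mu(M_i)+f_\nu(M_i)\bigr)\le(p+1)\alpha\log|M_0|.\]
An element fixing a point in the support of $\mu'$ fixes the position of its component in $Y$, and so it lies in $L^p$. Thus $f_{\mu'}(M)=f_{\mu'}(M_0)$. Also $f_{\nu'}(M)\le f_{\nu'}(M_0)+\log|M:M_0|$. Altogether
\[p\,f_{\mu'}(M)+f_{\nu'}(M)\le(p+1)\alpha\log|M|-\bigl((p+1)\alpha-1\bigr)\log|M:M_0|,\]
and both assertions follow.
\end{proof}

Applying the proposition $k$ times, we obtain the following.

\begin{corollary}\label{cor:wreath}
Suppose that $X$ carries a pair which is $\alpha$-balanced above $L_0$, and let $n=p^k$. If $L_0^n\le M\le L\wr W_k$, then $|C_M(\omega)|\le|M|^\alpha$ for some $\omega\in X^n$.
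\end{corollary}

\section{The semidihedral tower}\label{sec:tower}

In this section $p=2$, and we deal with case (c) of Lemma~\ref{lem:primitive}. Let $\Gamma_0=\GaL_1(9)\cong\SD_{16}$, and let $\Gamma_k=\Gamma_0\wr W_k$ act on $V_k=\F_9^{2^k}$. Thus $\Gamma_k=\Gamma_{k-1}\wr C_2$ for $k\ge1$, and $\log|\Gamma_k|=5\cdot2^k-1$. As in \cite{KR}, we call $k$ the \emph{level}.

For $i\in\{0,1\}$ let $\cO^i_k$ be the set of vectors in $V_k$ with exactly $i$ zero coordinates. Both sets are $\Gamma_k$-orbits, and $\log|\cO_k^0|=3\cdot2^k$. For $M\le\Gamma_k$ let $f_i(M)$ be the average of $\log|C_M(v)|$ over $v\in\cO_k^i$, and for $\lambda\ge0$ put
\[s_i(M)=7\log|M|-18f_i(M),\qquad F_\lambda(M)=\lambda s_0(M)+s_1(M).\]
Our aim is to show that $F_2(M)\ge0$ for all $M\le\Gamma_3$. This says precisely that the uniform distributions on $\cO_3^0$ and $\cO_3^1$ form a $7/18$-balanced pair.

\subsection{The recursion}

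Let $k\ge1$ and $M\le\Gamma_k$. Put $M_0=M\cap\Gamma_{k-1}^2$, and let $L$ and $K$ be the first and second layer of $M_0$. They are subgroups of $\Gamma_{k-1}$, and $s_i$ and $F_\lambda$ are evaluated on them at level $k-1$. Let $\pi$ be the largest size of an $L$-orbit on $\cO_{k-1}^0$, divided by $|\cO^0_{k-1}|$, and put
\[\Phi_\lambda=\tfrac12\bigl(F_{2\lambda+1}(L)+F_{2\lambda+1}(K)\bigr).\]

\begin{lemma}\label{lem:rec}
If $M=M_0$, then $F_\lambda(M)\ge\Phi_\lambda$. If $M\ne M_0$, then
\begin{align}
s_0(M)&\ge s_0(L)+s_0(K)+7-18\pi,\label{eq:s0}\\
s_1(M)&\ge s_0(L)+s_1(K)+7,\label{eq:s1a}\\
s_1(M)&\ge s_1(L)+s_0(K)+7,\label{eq:s1b}
\end{align}
and consequently
\begin{align}
F_\lambda(M)&\ge\Phi_\lambda+7(\lambda+1)-18\lambda\pi,\label{eq:I}\\
F_\lambda(M)&\ge F_\lambda(K)+(\lambda+1)\bigl(s_0(L)+7\bigr)-18\lambda\pi.\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
Write $\cO^i$ for $\cO^i_{k-1}$. Then $\cO^0_k=\cO^0\times\cO^0$, and $\cO_k^1$ is the disjoint union of $\cO^0\times\cO^1$ and $\cO^1\times\cO^0$, which have the same size. By Lemma~\ref{lem:layers},
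\begin{equation}\label{eq:point}
|C_{M_0}(x,y)|\le|C_L(x)|\,|C_K(y)|\qquad(x,y\in V_{k-1}).
\end{equation}
So the average of $\log|C_{M_0}(v)|$ over $\cO^i\times\cO^j$ is at most $f_i(L)+f_j(K)$. If $M=M_0$, this gives
\[s_0(M)\ge s_0(L)+s_0(K),\qquad 2s_1(M)\ge s_0(L)+s_1(L)+s_0(K)+s_1(K),\]
and hence $F_\lambda(M)\ge\Phi_\lambda$.

Now let $g\in M\setminus M_0$. Then $\log|M|=\log|L|+\log|K|+1$, and $g$ acts as $(x,y)\mapsto(yb,xa)$ for some $a,b\in\Gamma_{k-1}$. Every element of $M\setminus M_0$ has the form $gm$ with $m\in M_0$. If such an element fixes $(x,y)$, then $yb$ lies in the $L$-orbit of $x$. For a given $x\in\cO^0$ this holds for a proportion at most $\pi$ of the vectors $y\in\cO^0$. Therefore $f_0(M)\le f_0(L)+f_0(K)+\pi$, which is \eqref{eq:s0}.

The elements of $M\setminus M_0$ interchange $\cO^0\times\cO^1$ and $\cO^1\times\cO^0$. Hence $C_M(v)=C_{M_0}(v)$ for $v\in\cO^1_k$, and the average of $\log|C_M(v)|$ over either of these two sets equals $f_1(M)$. This proves \eqref{eq:s1a} and \eqref{eq:s1b}.

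Finally, adding $\lambda$ times \eqref{eq:s0} to the mean of \eqref{eq:s1a} and \eqref{eq:s1b} gives \eqref{eq:I}. Adding it to \eqref{eq:s1a} gives \eqref{eq:II}.
\end{proof}

\begin{lemma}\label{lem:cases}
Suppose that $M\ne M_0$.
\begin{enumerate}[(a)]
\item If $L$ is intransitive on $\cO^0_{k-1}$, then $\pi\le1/2$ and $F_\lambda(M)\ge\Phi_\lambda+7-2\lambda$.
\item If $L$ is transitive on $\cO_{k-1}^0$, then $s_0(L)\ge11-2^{k-1}$, with equality only for $L=\Gamma_{k-1}$, and
\[F_\lambda(M)\ge F_\lambda(K)+18-2^{k-1}(\lambda+1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The size of $\cO^0_{k-1}$ and the sizes of the $L$-orbits are powers of $2$, so $\pi\le1/2$. Now apply \eqref{eq:I}.

(b) Here $f_0(L)=\log|L|-3\cdot2^{k-1}$, so $s_0(L)=54\cdot2^{k-1}-11\log|L|$. As $\log|L|\le5\cdot2^{k-1}-1$, the first assertion follows. The second is then a consequence of \eqref{eq:II} with $\pi=1$.
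\end{proof}

\subsection{Levels up to three}

\begin{proposition}\label{prop:table}
Let $0\le k\le3$ and $1\ne M\le\Gamma_k$. Then $F_\lambda(M)$ is at least the entry in row $k$ and column $\lambda$ of the following table.
\[
\begin{array}{c|rrrr}
 &\lambda=2&\lambda=5&\lambda=11&\lambda=23\\ \hline
k=0&-27&-18&0&36\\
k=1&-18&-6&6&\\
k=2&-6&0&&\\
k=3&0&&&
\end{array}
\]
\end{proposition}

\begin{proof}
We have $F_\lambda(1)=0$, so the entries that are not positive also hold for the trivial group.

Let $k=0$ and $\ell=\log|M|$. The stabiliser in $\Gamma_0$ of a nonzero vector has order $2$, and its generator is uniformly distributed over the four noncentral involutions. If $M$ contains $i$ of them, then $f_0(M)=i/4$. For $\ell=1,2,3,4$ we have $i\le1,2,4,4$, respectively. Moreover $\cO_0^1=\{0\}$, so $s_1(M)=-11\ell$. We obtain the following lower bounds, which give the first row.
\[
\begin{array}{c|rrrrr}
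\ell&s_0&F_2&F_5&F_{11}&F_{23}\\ \hline
1&5/2&-6&3/2&33/2&93/2\\
2&5&-12&3&33&93\\
3&3&-27&-18&0&36\\
4&10&-24&6&66&186
\end{array}
\]
Now let $k\ge1$, assume the bounds of row $k-1$, and keep the notation of the previous subsection.

\smallskip
\emph{Case 1: $M=M_0$.} Here $F_\lambda(M)\ge\Phi_\lambda$, and at least one of $L$ and $K$ is nontrivial. For $k=1$ we get $\Phi_2\ge-18$, $\Phi_5\ge0$ and $\Phi_{11}\ge18$. For $k=2$ we get $\Phi_2\ge-6$ and $\Phi_5\ge3$. For $k=3$ we get $\Phi_2\ge0$.

\smallskip
\emph{Case 2: $M\ne M_0$ and $L$ is intransitive on $\cO^0_{k-1}$.} The bounds $\Phi_2\ge-18,-6,0$ for $k=1,2,3$ still hold, and so does $\Phi_5\ge0$ for $k=1,2$. By Lemma~\ref{lem:cases}(a), $F_2(M)\ge\Phi_2+3$ and $F_5(M)\ge\Phi_5-3$. This settles all entries except $(k,\lambda)=(2,5)$ and $(1,11)$.

Let $k=2$. If $L\ne1$, then $\Phi_5\ge3$, so $F_5(M)\ge0$. If $L=1$, then $\pi=1/64$, and \eqref{eq:I} gives $F_5(M)\ge42-90/64>0$.

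Let $k=1$. By \eqref{eq:II} and the first row,
\[F_{11}(M)\ge12\bigl(s_0(L)+7\bigr)-198\pi.\]
If $L\ne1$, then $s_0(L)\ge5/2$, and the right-hand side is at least $114-99=15$. If $L=1$, then $\pi=1/8$, and it equals $84-198/8>6$.

\smallskip
\emph{Case 3: $M\ne M_0$ and $L$ is transitive on $\cO^0_{k-1}$.} We apply Lemma~\ref{lem:cases}(b) and bound $F_\lambda(K)$ by row $k-1$:
\[
\begin{array}{llll}
k=1:&F_2(M)\ge-27+15,&F_5(M)\ge-18+12,&F_{11}(M)\ge0+6;\\[2pt]
k=2:&F_2(M)\ge-18+12,&F_5(M)\ge-6+6;&\\[2pt]
k=3:&F_2(M)\ge-6+6.&&
\end{array}
\]
In each case this is at least the required entry.
\end{proof}

\begin{corollary}\label{cor:tower}
For $k\ge3$ there is a $7/18$-balanced pair for $\Gamma_k$ on $V_k$. For every $k\ge0$ and every $M\le\Gamma_k$ there is a $v\in V_k$ with $|C_M(v)|\le|M|^{7/18}$.
\end{corollary}

\begin{proof}
The first assertion holds for $k=3$ by Proposition~\ref{prop:table}, and for larger $k$ by Proposition~\ref{prop:wreath}. It implies the second for $k\ge3$. If $k<3$, we regard $M$ as a subgroup of $\Gamma_3$ which acts on the first $2^k$ coordinates and fixes the others. The centraliser in $M$ of a vector of $V_3$ is then the centraliser of its projection to $V_k$.
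\end{proof}

\section{Large orbits: proof of Theorem~\ref{thmA}}\label{sec:A}

\begin{proposition}\label{prop:pgroup}
Let $P$ be a $p$-group and $V$ a faithful $\F_qP$-module, where $q\ne p$ is a prime. Then $|C_P(v)|\le|P|^{\alpha_p}$ for some $v\in V$. If $q\ne3$, or if $V$ is irreducible with primitive constituent different from $(\GaL_1(9),\F_9)$, then $\alpha_p$ may be replaced by $1/(p+1)$.
\end{proposition}

\begin{proof}
Suppose first that $V$ is irreducible, so that $P\le L\wr W_k$ for the primitive constituent $(L,U)$. In case (a) of Lemma~\ref{lem:primitive} there is a $1/(p+1)$-balanced pair on $U$ by Lemma~\ref{lem:regular}, since $\{0\}$ is a further orbit. In case (b) the uniform distributions on two different orbits of nonzero vectors form a $1/3$-balanced pair. In both cases Corollary~\ref{cor:wreath} applies. In case (c) we use Corollary~\ref{cor:tower}.

If $V$ is reducible, then $V=U_1\oplus U_2$ with nonzero submodules $U_i$ by Maschke's theorem. The group $K=C_P(U_1)$ acts faithfully on $U_2$. By induction on $\dim V$, the result holds for $P/K$ on $U_1$ and for $K$ on $U_2$. So it holds for $P$ on $V$ by Lemma~\ref{lem:layers}.
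\end{proof}

We need two known results.
\begin{enumerate}[(1)]
\item (Hartley and Turull \cite[Lemma~2.6.2]{HT}.) If a solvable group $N$ acts coprimely on a group $H$, then $N$ acts on an abelian group $A$ in such a way that $H$ and $A$ are isomorphic as $N$-sets.
\item (Dolfi \cite{Do}.) If a solvable group $N$ acts faithfully and coprimely on a finite module $V$, then $C_N(u)\cap C_N(u')=1$ for some $u,u'\in V$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By (1) we may assume that $H$ is abelian; this does not change $|H|$. By coprimeness, $N$ acts faithfully on $V=H/\Phi(H)$, and $C_N(x)\le C_N(x\Phi(H))$ for $x\in H$. So we may replace $H$ by $V$, which is a direct sum of irreducible modules over prime fields. Lemma~\ref{lem:layers} bounds the $p$-part of a centraliser for all primes $p$ at once. Hence, by the induction in the proof of Proposition~\ref{prop:pgroup}, we may assume that $V$ is irreducible over a prime field $\F_q$. Let $F$ be the field $\End_{\F_qN}(V)$.

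As $N$ is nilpotent, $C_N(v)$ is the direct product of the centralisers of $v$ in the Sylow subgroups of $N$. Suppose that all Sylow subgroups of $N$, with the possible exception of the Sylow $p$-subgroup $P$, are contained in $F^\times$. Then $C_N(v)=C_P(v)$ for all $v\ne0$. The vector in Proposition~\ref{prop:pgroup} may be taken to be nonzero, since $0$ has the largest centraliser, and we are done.

Otherwise $N=P\times Q$, where $P$ and $Q$ have coprime orders and neither is contained in $F^\times$. As $V$ is absolutely irreducible over $F$, we have $V\cong V_P\otimes_FV_Q$ for faithful modules $V_P$ and $V_Q$ of $P$ and $Q$, both of dimension at least $2$ over $F$. By (2) there are $u_1,u_2\in V_P$ and $w_1,w_2\in V_Q$ with
\[C_P(u_1)\cap C_P(u_2)=1=C_Q(w_1)\cap C_Q(w_2).\]
Replacing each pair by a basis of a $2$-dimensional $F$-subspace containing it, we may assume that both pairs are linearly independent. Put $v=u_1\otimes w_1+u_2\otimes w_2$. An element of $P$ that fixes $v$ fixes $u_1$ and $u_2$, so $C_P(v)=1$. In the same way $C_Q(v)=1$, and therefore $C_N(v)=1$.
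\end{proof}

\section{The extremal groups: proof of Theorem~\ref{thmB}}\label{sec:B}

We return to the notation of Section~\ref{sec:tower}. For $v\in\cO_k^0$ let $\theta(v)\in\{\pm1\}$ be the fourth power of the product of the coordinates of $v$. Permuting the coordinates, or applying $x\mapsto x^3$ to one of them, does not change $\theta$. Multiplying a coordinate by $c\in\F_9^\times$ multiplies $\theta$ by $c^4$. So there is a surjective homomorphism $\chi\colon\Gamma_k\to\{\pm1\}$ with $\theta(vg)=\chi(g)\theta(v)$.

Let $T$ be the kernel of $\chi$ on $\Gamma_2$. If $\tau$ is the involution interchanging the two halves of $V_2$, then
\[T=\{(u_1,u_2)\in\Gamma_1\times\Gamma_1:\chi(u_1)=\chi(u_2)\}\,\langle\tau\rangle.\]

\begin{lemma}\label{lem:T}
\begin{enumerate}[(a)]
\item $|T|=2^{18}$, and every $T$-orbit on $V_2$ has size at most $2^{11}$.
\item $T$ is generated by the groups $C_{\Gamma_2}(v)$ with $v\in\cO_2^0$.
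\item $V_2$ is an irreducible $\F_3T$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $T$ has index $2$ in $\Gamma_2$, whose order is $2^{19}$. It preserves the two fibres of $\theta$ on $\cO_2^0$, each of size $2^{11}$. For $1\le j\le4$ it preserves the set of vectors with exactly $j$ zero coordinates, which has size $\binom4j8^{4-j}\le2^{11}$.

(b) These centralisers lie in $T$, and they generate a normal subgroup $T_1$ of $\Gamma_2$. The centraliser of $(1,1,1,1)$ contains $W_2$ and the field automorphisms of the individual coordinates. Let $\zeta_i$ multiply the $i$-th coordinate by a fixed generator of $\F_9^\times$. Taking commutators, we see that $T_1$ contains all $\zeta_i^2$ and all $\zeta_i\zeta_j^{-1}$. Hence $|\Gamma_2:T_1|\le2$, and $T_1=T$.

(c) The four coordinates are pairwise non-isomorphic irreducible modules over $\F_3$ for the group generated by the $\zeta_i^2$, and $W_2\le T$ permutes them transitively.
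\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (a) follows from Lemma~\ref{lem:T}.

(b) By Proposition~\ref{prop:pgroup}, the primitive constituent is $(\GaL_1(9),\F_9)$, and the smallest centraliser has order exactly $|P|^{7/18}$. So $\log|P|$ is a positive multiple of $18$, and we may assume that $V=V_k$ and that $P\le\Gamma_k$ is transitive on the coordinates. As $|\Gamma_1|=2^9$, we have $k\ge2$. If $k\ge4$, then Corollary~\ref{cor:tower} and the strict inequality in Proposition~\ref{prop:wreath} give a vector $v$ with $|C_P(v)|<|P|^{7/18}$. Hence $k\in\{2,3\}$.

Let $k=2$. Then $P$ has index $2$ in $\Gamma_2$, and its orbits have size at most $2^{11}$. So $P$ is intransitive on $\cO_2^0$, and therefore it contains $C_{\Gamma_2}(v)$ for every $v\in\cO_2^0$. By Lemma~\ref{lem:T}(b), $P=T$.

It remains to exclude $k=3$. We use the notation of Lemma~\ref{lem:rec} with $M=P$, so that $M\ne M_0$. By hypothesis $s_0(P)\le0$ and $s_1(P)\le0$. If $L$ were intransitive on $\cO_2^0$, then Lemma~\ref{lem:cases}(a) and Proposition~\ref{prop:table} would give $F_2(P)\ge3$. So $L$ is transitive. By \eqref{eq:s0}, \eqref{eq:s1a}, Lemma~\ref{lem:cases}(b) and Proposition~\ref{prop:table},
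\[0\ge F_2(P)\ge F_2(K)+3s_0(L)-15\ge-6+21-15=0.\]
Thus $s_0(P)=0$, $s_0(L)=7$ and $L=\Gamma_2$, and equality holds in \eqref{eq:s0}. In particular $s_0(K)=4$, and equality holds in \eqref{eq:point} for all $x,y\in\cO_2^0$. Since $\log|P|=20+\log|K|$ is a multiple of $18$ and at most $39$, we have $\log|K|=16$. Hence $f_0(K)=6$.

Choose $y\in\cO_2^0$ with $|C_K(y)|\ge2^6$, and let $Y=C_{M_0}(0,y)$. The projection of $Y$ to the first factor has kernel $1\times C_K(y)$. By the equality in \eqref{eq:point}, its image contains $C_L(x)$ for every $x\in\cO_2^0$, and hence contains $T$. So $|Y|\ge2^{24}$. On the other hand, the two projections of $M_0$ are conjugate under an element of $P\setminus M_0$. So the second projection is also $\Gamma_2$, and it is transitive on $\cO_2^0$. This gives $|Y|=|M_0|/2^{12}=2^{23}$, a contradiction.

(c) If $p$ is a Mersenne prime, let $P=\F_{p+1}^\times\wr C_p$, of order $p^{p+1}$, act on $V=\F_{p+1}^p$. A vector with a zero coordinate is fixed by a nontrivial diagonal matrix. The other vectors are conjugate to $(1,\dots,1)$, which is fixed by the top group. So every centraliser has order at least $p=|P|^{\alpha_p}$. If $p=2$, take $(P,V)=(T,V_2)$. In both cases the direct powers $(P^r,V^r)$ have the required property.
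\end{proof}

\section{Sylow intersections: proof of Theorem~\ref{thmC}}\label{sec:C}

\subsection{Simple groups}

Part (a) of the next theorem is due to Mazurov and Zenkov \cite{MZ}. Part (b) follows from the classification begun by Zenkov \cite{Ze} and completed by Burness and Huang \cite[Theorem~A]{BH}.

\begin{theorem}\label{thm:simple}
Let $A$ be an almost simple group with socle $S$, and let $L$ be a Sylow $p$-subgroup of $A$.
\begin{enumerate}[(a)]
\item If $A=S$, then $L\cap L^g=1$ for some $g\in A$.
\item If $L\cap L^g\ne1$ for all $g\in A$, then either $p=3$ and $S=\mathrm{P}\Omega_8^+(3)$, or $p=2$ and $S$ is one of $\PSL_2(9)$, $\PSL_2(q)$ with $q\ge7$ a Mersenne prime, $\PSL_3(4)$, $\PSL_d(2)$ with $d\ge4$, $\Omega_d^+(2)$ with $d\ge8$, $F_4(2)$ and $E_6(2)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:simple}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $L$ be a Sylow $p$-subgroup of $\Aut(S)$. Put $L_0=L\cap S$, and let $X$ be the set of right cosets of $L$ in $A=SL$. If $n=p^k$ and $L_0^n\le M\le L\wr W_k$, then $|C_M(\omega)|\le|M|^{\alpha_p}$ for some $\omega\in X^n$.
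\end{lemma}

\begin{proof}
The stabilisers in $L$ of the points of $X$ are the groups $L\cap L^g$, and $L$ has a fixed point. If $L$ has a regular orbit on $X$, the result follows from Lemma~\ref{lem:regular} and Corollary~\ref{cor:wreath}. So we may assume that $(S,p)$ is listed in Theorem~\ref{thm:simple}(b).

Suppose first that $S$ is neither $\PSL_2(7)$ nor $\PSL_2(9)$. Put $t=\log|L_0|$ and $o=\log|L:L_0|$. Then $(t,o)=(12,1)$ for $\mathrm{P}\Omega_8^+(3)$ and $(t,o)=(6,2)$ for $\PSL_3(4)$, while $t\ge5$ and $o=1$ for the remaining groups. In every case
\[(1-\alpha_p)(t+o+1)\le t.\]
As $|W_k|\le p^n$, we have $\log|M|\le n(t+o+1)$, and so $|M|^{1-\alpha_p}\le|L_0|^n$. By Theorem~\ref{thm:simple}(a) there is an $x\in X$ with $C_{L_0}(x)=1$. For $\omega=(x,\dots,x)$ the group $C_M(\omega)$ meets $L_0^n$ trivially. Hence $|C_M(\omega)|\le|M|/|L_0|^n\le|M|^{\alpha_p}$.

Now let $S=\PSL_2(7)\cong\PSL_3(2)$ and $m=3$, or let $S=\PSL_2(9)\cong\mathrm{Sp}_4(2)'$ and $m=4$. Then $A=\Aut(S)$ is the group of collineations and dualities of the generalised $m$-gon of order $(2,2)$. The group $L$ has order $2^{m+1}$ and is the stabiliser of a flag, so $X$ is the set of flags.

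The collineations in $L$ form a Borel subgroup, whose orbits on $X$ are the Bruhat cells. There is one cell of size $2^m$. There are two cells of size $2^{m-1}$, and the dualities in $L$ interchange them. Hence $L$ has two orbits of size $2^m$ on $X$, and the point stabilisers in these orbits have order $2$. Let $\mu$ and $\nu$ be the uniform distributions on them. As $|L_0|=8$, every $M'$ with $L_0\le M'\le L$ satisfies
\[2f_\mu(M')+f_\nu(M')\le3\le\log|M'|.\]
So $(\mu,\nu)$ is $1/3$-balanced above $L_0$, and Corollary~\ref{cor:wreath} applies.
\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume that $O_p(G)=1$. Let $E$ be the product of the components of $G$ of order divisible by $p$, and let $R$ be the product of $F(G)$ and the other components. Then $R$ is a $p'$-group, $[R,E]=1$ and $R\cap E=Z(E)$; we denote this last group by $Z$. Since $RE=F^*(G)$ has its centraliser in $F(G)$, we have $C_P(RE)=1$.

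An element of $P$ acting trivially on $RE/Z$ centralises the perfect group $E$. It therefore centralises $Z$, and then also $R$ by coprime action. So $P$ acts faithfully on $RE/Z$. As $Z$ is a $p'$-group, every intersection $P\cap P^g$ with $g\in RE$ embeds into the corresponding intersection in $PRE/Z$. We may therefore assume that
\[G=P(R\times E),\qquad C_P(R\times E)=1,\]
where $R$ is a normal $p'$-subgroup and the normal subgroup $E$ is a direct product of nonabelian simple groups of order divisible by $p$. We have to find $g\in G$ with $|P\cap P^g|\le|P|^{\alpha_p}$.

Write $E=E_1\times\dots\times E_r$, where $P$ permutes the simple factors of each $E_j$ transitively. Then $E_j\cong S_j^{n_j}$ with $n_j=p^{k_j}$. Let $L_j$, $A_j$ and $X_j$ be attached to $S_j$ as in Lemma~\ref{lem:simple}. The group $L_j\wr W_{k_j}$ is a Sylow $p$-subgroup of $\Aut(E_j)$, so we may assume that it contains the image of $P$. The image of $P\cap E_j$ is then $(L_j\cap S_j)^{n_j}$, and the image of $G$ lies in $A_j\wr W_{k_j}$. Thus $G$ acts on $\Omega_j=X_j^{n_j}$. In this action $P$ fixes a point, $E_j$ is transitive, and $C_G(E_j)$ acts trivially.

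Put $E_0=R$, and let $\Omega_0$ be the set of right cosets of $PE$ in $G$. Then $R$ is regular on $\Omega_0$, the group $E$ acts trivially, and $P$ acts on $\Omega_0$ as it acts on $R$ by conjugation. It follows that $R\times E$ is transitive on $\Omega=\Omega_0\times\dots\times\Omega_r$, and that $P$ fixes a point $\xi\in\Omega$.

Let $K_0=P$ and $K_{j+1}=C_{K_j}(E_j)$ for $0\le j\le r$, so that $K_{r+1}=1$. The group $K_0/K_1$ acts faithfully on $R$. For $j\ge1$ we have $P\cap E_j\le K_j$, so $K_j/K_{j+1}$ is a subgroup of $L_j\wr W_{k_j}$ containing $(L_j\cap S_j)^{n_j}$. By Theorem~\ref{thmA} and Lemma~\ref{lem:simple}, each $K_j/K_{j+1}$ has a point stabiliser on $\Omega_j$ of order at most $|K_j:K_{j+1}|^{\alpha_p}$. Lemma~\ref{lem:layers} now gives an $\omega\in\Omega$ with $|C_P(\omega)|\le|P|^{\alpha_p}$. Write $\omega=\xi^g$. Then $P^g$ fixes $\omega$, so $P\cap P^g\le C_P(\omega)$, as required.

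For the last assertion take $G=V\rtimes P$ with $(P,V)$ as in Theorem~\ref{thmB}(c). Then $O_p(G)=1$, every Sylow $p$-subgroup has the form $P^v$ with $v\in V$, and $P\cap P^v=C_P(v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
(a) The Sylow subgroup $P^g$ has exactly $|P:P\cap P^g|$ conjugates under $P$. Now apply Theorem~\ref{thmC}.

(b) We may assume that $O_p(G)=1$. Then $F=F(G)$ is a $p'$-group. As $G$ is solvable, $P$ acts faithfully on $F$, hence on $F/\Phi(F)$, and hence on the character group of $F/\Phi(F)$. By Theorem~\ref{thmA}, some linear character of $F$ has at least $|P|^{1-\alpha_p}$ conjugates under $P$. By Clifford's theorem, an irreducible character of $G$ lying over it has at least this degree.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{question}
What is the best exponent for $2$-groups in a fixed Fermat characteristic $q=2^n+1\ge5$? By Proposition~\ref{prop:pgroup} it is at most $1/3$. By \cite[Theorem~B]{KR} it is at least $(2^{n+2}-3)/((n+1)2^{n+2}-1)$. Is the lower bound the true value?
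\end{question}

\begin{question}
By Theorem~\ref{thmB}(b), no irreducible $2$-group of dimension greater than $8$ attains the exponent $7/18$. What is the best exponent for irreducible $2$-groups as the dimension tends to infinity? The groups $\Gamma_k$ show that it is at least $61/160$, again by \cite[Theorem~B]{KR}.
\end{question}

\begin{question}
Do the bounds of Theorem~\ref{thmA} hold in the noncoprime setting of \cite{XY}, that is, for every nilpotent subgroup of a solvable completely reducible linear group?
\end{question}

\end{document}
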